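\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,framed,hyperref}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\NoAdt}{\textsc{NoAdt}}
\newcommand{\LC}{\textsc{Lc}}
\newcommand{\St}{\textsc{St}}
\newcommand{\Ct}{\textsc{Ct}}
\newcommand{\wCt}{\textsc{wCt}}
\newcommand{\Rd}{\mathtt{rd}}
\newcommand{\Wr}{\mathtt{wr}}
\newcommand{\Rmw}{\mathtt{rmw}}
\newcommand{\Mf}{\mathtt{mf}}
\newcommand{\Skip}{\mathtt{skip}}
\newcommand{\Mem}{\mathrm{Mem}}
\newcommand{\Echo}{\mathrm{Echo}}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\dinit}{d_{\mathsf{init}}}
\newcommand{\qfin}{q_{\mathsf{final}}}
\newcommand{\goal}{\mathsf{goal}}
\newcommand{\PReach}[1]{\ensuremath{\mathsf{TSO}(#1)\texttt{-P-Reach}}}
\newcommand{\RReach}[1]{\ensuremath{\mathcal{R}(#1)\texttt{-Reach}}}
\newcommand{\Joint}[1]{\ensuremath{\mathcal{R}(#1)\texttt{-Joint}}}

\begin{document}
\title{Parameterized Verification under TSO with Data Types and
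Any Number of Leaders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study programs under total store ordering (TSO) in which $k$ leaders run
alongside arbitrarily many identical contributors, and every process owns an
abstract data type. For every $k$ and all data types, we show that reachability
is Turing equivalent to two independent problems on sequential register
machines. One uses the data type of a contributor. The other uses the data types
of the leaders, together with a lossy channel if $k\ge2$. This extends the
framework of Abdulla et al., which covers $k=0$. For $k=0$ we give an exact
polynomial-time characterization and close the three exponential gaps that they
left for higher-order stacks and counters. We also prove that the general
reduction cannot be made polynomial.
\end{abstract}

\section{Introduction}
A parameterized program has to be correct however many copies of a process
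execute it. Such programs often contain, besides these identical
\emph{contributors}, a few distinguished processes such as a server or a
scheduler, called \emph{leaders}. The number of contributors is only one source
of infinity. Under total store ordering (TSO), each process sends its writes to
the memory through an unbounded buffer. A process may also use unbounded local
storage, such as a stack, which we model by an abstract data type (ADT).

Abdulla, Atig, Furbach, Godbole, Hendi, Krishna and Spengler~\cite{source}
treat these three features together, for programs without leaders. Their main
result relates parameterized reachability with an ADT $\A$ to reachability for
one register machine with $\A$, written \RReach{\A}. In particular, either both
problems are decidable or neither is. They leave open the case of leaders,
exponential gaps for three families of higher-order ADTs, and other memory
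models.

We extend their equivalence to any number $k$ of leaders, with no assumption on
the data types. Let the contributors use $\A$ and the leaders use
$\B_1,\dots,\B_k$. The leaders may also execute atomic read-modify-write
instructions. Write $\LC$ for a lossy channel and $\NoAdt$ for the trivial ADT,
and put
\begin{equation}\label{eq:B}
\B=\begin{cases}
\NoAdt & \text{if } k=0,\\
\B_1 & \text{if } k=1,\\
\B_1\times\dots\times\B_k\times\LC & \text{if } k\ge2.
\end{cases}
\end{equation}
Our main theorem says that \emph{parameterized reachability is Turing equivalent
to the disjoint union of \RReach{\A} and \RReach{\B}}. The two data types never
have to be combined. For example, a machine with both a stack and a lossy channel
has undecidable reachability, yet any number of Petri net leaders can be verified
together with higher-order recursive contributors.

The contributions are the following.
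\begin{itemize}
\item All contributors together can be replaced by one finite-state process. It
does not depend on the leaders, and it is computable from \RReach{\A}
(Theorem~\ref{thm:elim}). From this we derive the main theorem
(Theorem~\ref{thm:main}).
\item Without leaders, we characterize the problem up to polynomial-time
reductions (Theorem~\ref{thm:joint}). The polynomial-time reduction to
\RReach{\A} in \cite[Theorem~1]{source} implicitly resets the ADT, and we show
that for some ADT no such reduction exists. With one leader the problem can be as
hard as any decidable set, even if both register machine problems are in
\textsc{PSpace} (Theorem~\ref{thm:limits}).
\item Without leaders, the problem is $n$-\textsc{ExpTime}-complete for order-$n$
stacks, $(n-1)$-\textsc{ExpTime}-complete for order-$n$ weak counters, and
$(n-1)$-\textsc{ExpSpace}-complete for order-$n$ counters
(Theorem~\ref{thm:ho}). With two or more finite-state leaders it is
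$\mathbf{F}_{\omega^\omega}$-complete for contributors with counters, stacks or
Petri nets (Theorem~\ref{thm:hack}).
\item All of this also holds under partial store ordering
(Theorem~\ref{thm:pso}).
\end{itemize}

\paragraph{Related Work}
The framework of \cite{source} rests on the pivot abstraction of Abdulla, Atig
and Rezvan~\cite{pivot}. Lemma~\ref{lem:test} generalizes the pointers of that
abstraction. The correspondence between finite-state TSO programs and lossy
channel systems is due to Atig et al.~\cite{abbm}, and we adapt it to processes
with ADTs. The load-buffer semantics of \cite{dual} decides parameterized
reachability for finite-state processes with atomic instructions. Since such
processes can elect leaders, that result gives decidability when all ADTs are
trivial. Distinguished threads under release-acquire are studied in~\cite{ra}.

Under sequential consistency (SC), systems with one leader were introduced by
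Hague~\cite{hague} and analysed by Esparza, Ganty and Majumdar~\cite{egm}. From
these works we take the cloning of contributors and the idea of replacing their
traces by subwords. La Torre, Muscholl and Walukiewicz~\cite{lmw} prove
decidability under SC if the contributors have decidable reachability and the
leader has a computable downward closure. Fences turn TSO into SC, so
Theorem~\ref{thm:main} shows that decidable reachability suffices for the leader
too. This is a strictly weaker requirement, as lossy systems show~\cite{mayr}.
A result in the same spirit is known for asynchronous programs~\cite{mtz}. We
avoid downward closures by computing an upward closure on the contributor side,
with the method of van Leeuwen~\cite{leeuwen} and Valk and Jantzen~\cite{vj}. Our
higher-order bounds use the machine characterizations of
Engelfriet~\cite{engelfriet} and Heu{\ss}ner and Kartzow~\cite{hk}.

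\section{Preliminaries}
A word $u$ is a \emph{subword} of $v$ if it arises from $v$ by deleting letters.
A sequence of words is \emph{bad} if none of them is a subword of a later one.
By Higman's lemma~\cite{higman}, bad sequences over a finite alphabet are finite.
A \emph{shuffle} of several words is an interleaving of them. A \emph{pattern}
over an alphabet $\Sigma$ is a language $Z_0Z_1\cdots Z_N$ in which each $Z_i$ is
a single letter or a set $\Gamma^*$ with $\Gamma\subseteq\Sigma$.

\section{Abstract Data Types}
As in \cite{source}, an ADT is a labelled transition system with one initial
configuration. Its configurations are called \emph{values} and its labels
\emph{operations}. Operations are named by strings. There may be infinitely many,
though each program mentions only finitely many. Thus a family such as all Petri
nets counts as one ADT. A counter $\Ct$ has increment, decrement and zero test.
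A weak counter $\wCt$ lacks the test. A stack $\St$ has push, pop and emptiness
test. The \emph{product} of ADTs has tuples as values, and each operation acts on
one component. A \emph{reset} is an operation that takes every value to the
initial one.

\begin{example}[Lossy Channel]
The values of $\LC$ are words, initially the empty word. The operation
$\mathtt{send}(a)$ appends the letter $a$. The operation $\mathtt{recv}(a)$ takes
any word $uav$ to $v$, losing $u$. A sequence of operations is executable iff
its receives can be matched, injectively and in order, to earlier sends of the
same letters. Whatever is executable from a subword of $w$ is executable
from~$w$.
\end{example}

\paragraph{Higher Order ADTs}
We use the definitions of \cite{engelfriet,hk}, on which the bounds of
\cite{source} are based. A value of $\mathsf P(\A)$ is a nonempty stack of values
of $\A$, each with a label from a finite alphabet. The top entry can be tested
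for its label, operated on, popped, or duplicated with a new label. We set
$n\text{-}\St=\mathsf P^n(\NoAdt)$, $n\text{-}\wCt=\mathsf P^{n-1}(\wCt)$ and
$n\text{-}\Ct=\mathsf P^{n-1}(\Ct)$.

\section{TSO with Abstract Data Types}
\noindent\textbf{Syntax.}
A program has finitely many shared variables over a finite domain, all initially
$\dinit$. A \emph{process} over $\A$ is a finite automaton whose transitions
carry operations of $\A$ or the instructions $\Rd(x,d)$, $\Wr(x,d)$, $\Skip$,
$\Mf$ (fence) and $\Rmw(x,d,d')$. The last one, which is absent from
\cite{source}, atomically changes $x$ from $d$ to $d'$. Let $\Sigma_x$ be the set
of $\Rd$, $\Wr$ and $\Rmw$ instructions on $x$, and let
$\Sigma=\bigcup_x\Sigma_x$.

\medskip\noindent\textbf{Semantics.}
We arrange the usual rules so that a process with its buffer is separate from the
memory. A \emph{local run} of a process $P$ starts in its initial state, with the
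initial ADT value and an empty FIFO buffer. Some steps \emph{emit} a letter of
$\Sigma$.
\begin{itemize}
\item $\Skip$ and ADT operations have their usual effect and emit nothing.
\item $\Wr(x,d)$ is appended to the buffer and emits nothing. At any time, an
\emph{update} may remove the oldest write from the buffer and emit it.
\item If the buffer contains a write on $x$, then $\Rd(x,d)$ requires the newest
such write to have value $d$, and emits nothing. Otherwise it emits $\Rd(x,d)$.
\item $\Mf$ and $\Rmw(x,d,d')$ require an empty buffer. The latter is emitted.
\end{itemize}
The word emitted by a finite local run is a \emph{memory trace}. The set
$\Mem(P)$ of memory traces is prefix closed.

A word over $\Sigma$ is \emph{legal} if at each letter $\Rd(x,d)$ or
$\Rmw(x,d,d')$, the value last stored in $x$ is $d$ (or nothing has been stored
and $d=\dinit$). A word is legal iff its projection to each $\Sigma_x$ is legal.
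A \emph{TSO run} of several processes is an interleaving of local runs whose
emitted letters form a legal word.

\section{Parameterized Reachability with Leaders}\label{sec:param}
\begin{framed}
\noindent\PReach{\A;\B_1,\dots,\B_k}\textbf{:}

\noindent\textbf{Given:} Processes $L_i$ over $\B_i$ for $1\le i\le k$, a process
$P$ over $\A$ without $\Rmw$, and a state $\qfin$ of one of these processes.

\noindent\textbf{Decide:} Is $\qfin$ reached in a TSO run of $L_1,\dots,L_k$ and
some number of copies of $P$?
\end{framed}
For $k=0$ this is the problem \PReach{\A} of \cite{source}. The contributors
cannot be given $\Rmw$ in our main theorem. They could then elect two processes,
and two stack processes can test whether two context-free languages intersect.

Add a fresh variable $\goal$, and a transition from $\qfin$ to a new state,
labelled $\Wr(\goal,1)$ with $1\ne\dinit$. Call a word \emph{successful} if it is
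legal and contains this write. Buffers can always be flushed. So an instance is
positive iff some successful word is a shuffle of one memory trace of each leader
and finitely many memory traces of $P$. In the next two lemmas, the word
$\ell\in\Sigma^*$ is arbitrary and stands for the part of the leaders.

\medskip\noindent\textbf{Echoes.}
Once a contributor has emitted a write, clones can repeat it at will. For a word
$g=g_1\cdots g_N$, let $W_i$ be the set of writes among $g_1,\dots,g_i$, and let
\[
\Echo(g)=g_1W_1^*\,g_2W_2^*\cdots g_NW_N^* .
\]
The letters taken from the factors $W_i^*$ are called \emph{echoes}.

\begin{lemma}\label{lem:clone}
Let $g$ be a shuffle of finitely many words of $\Mem(P)$. If $\ell$ has a
successful shuffle with a word of $\Echo(g)$, then it has one with finitely many
words of $\Mem(P)$.
\end{lemma}
\begin{proof}
Each position of the given shuffle belongs to $\ell$, belongs to a copy of $P$,
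or is an echo. Each copy spells a memory trace, and each echo is preceded by an
equal write of some copy. We remove the echoes one by one and keep these
properties.

Take an echo $a$ and a copy that emits $a$ earlier. Let $va$ be the word spelled
by this copy up to that write. Double each letter of $v$ in place, and give the
duplicates and the echo to a new copy. The new copy spells $va\in\Mem(P)$. The
word stays legal because $v$ contains only reads and writes.\qed
\end{proof}

\noindent\textbf{Providers and Scripts.}
For a write $a$, let $\Prov_a=\{u\mid ua\in\Mem(P)\}$. A \emph{basis} of $P$
consists of a finite set $F_a\subseteq\Prov_a$ for each write $a$, such that
every word of $\Prov_a$ has a subword in $F_a$. A basis exists by Higman's lemma;
fix one. A \emph{script} is a shuffle of words $u_aa$ with $u_a\in F_a$, at most
one for each write $a$. There are finitely many scripts.

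\begin{lemma}\label{lem:script}
If $\ell$ has a successful shuffle with finitely many words of $\Mem(P)$, then it
has one with a word of $\Echo(g)$ for some script $g$.
\end{lemma}
\begin{proof}
For each write $a$ emitted by a contributor, take the first position where a
contributor emits it. Let $va$ be the trace of that contributor up to there.
Choose a subword $u_a\in F_a$ of $v$. Put the mark $a$ on the positions of one
occurrence of $u_a$ in $v$, and on the position of this $a$.

Replace each marked position by consecutive duplicates, one per mark. Delete the
unmarked reads of contributors. The word is still successful. The marked
positions spell a script $g$, and every unmarked write of a contributor comes
after an equal marked write. So the letters outside $\ell$ form a word of
$\Echo(g)$.\qed
\end{proof}

\section{Register Machines}\label{sec:rm}
A \emph{register machine} over $\A$ is a finite automaton with one copy of $\A$
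and finitely many registers over a finite domain, all initially $0$. A transition
performs an operation of $\A$, writes a constant to a register, or tests a
register for a constant. The problem \RReach{\A} asks whether the machine
\emph{accepts}, that is, can reach a given final state.

We describe such machines as nondeterministic polynomial-space algorithms that
operate one copy of $\A$. For a given input, such an algorithm is translated into
a register machine in polynomial time: use one register per tape cell, and keep
the control state and head position in the state.

\subsection{Simulating Contributors by Register Machines}
A memory trace lists writes later than the process executes them, with unbounded
delay. A register machine can nevertheless check the following kind of property.
A \emph{test} consists of a number $N$, in unary, and a finite automaton $D_x$
over $\Sigma_x\times\{0,\dots,N\}$ for each variable $x$. A word \emph{passes}
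the test if its letters can be given nondecreasing \emph{stamps} from
$\{0,\dots,N\}$ such that each $D_x$ accepts the sequence of stamped letters
on~$x$.

Membership in a pattern $Z_0\cdots Z_N$ is a test. Let $D_x$ check, for each $i$,
that its letters with stamp $i$ form a word in the projection of $Z_i$ to
$\Sigma_x$. This is correct because a word lies in $Z_i$ iff each of its
projections lies in the corresponding projection of~$Z_i$.

\medskip\noindent\textbf{The simulator.}
Fix a process $P$ over $\A$, possibly with $\Rmw$, and a test. The
\emph{summary} of a buffer is the subsequence formed by the newest write on each
variable. The simulator stores the states of $P$ and of all $D_x$, a clock $e$,
and a list $\lambda$ of stamped writes with at most one entry per variable.
Initially $e=0$ and $\lambda$ is empty. The extra stamp $N+1$ stands for a write
that is never updated. While $e\le N$, the simulator may follow a transition of
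$P$ by rules 1--4, or apply rule 5 or~6.
\begin{enumerate}
\item $\Skip$ and ADT operations are executed as they are.
\item For $\Wr(x,d)$, guess a stamp $t\le N+1$ that is at least $e$ and at least
every stamp in $\lambda$. Delete the entry on $x$ from $\lambda$, if any, and
append $(\Wr(x,d),t)$. If $t\le N$, feed this pair to $D_x$.
\item For $\Rd(x,d)$, if $\lambda$ has an entry on $x$, check that its value is
$d$. Otherwise feed $(\Rd(x,d),e)$ to $D_x$.
\item For $\Mf$ and $\Rmw(x,d,d')$, check that $\lambda$ is empty. Feed the
latter to $D_x$ with stamp $e$.
\item \emph{Drop:} remove the first entry of $\lambda$, provided its stamp is
$e$.
\item \emph{Tick:} increment $e$, provided all stamps in $\lambda$ exceed $e$.
\end{enumerate}
The simulator accepts if $e=N+1$ and all $D_x$ accept. It uses polynomial space.

\begin{lemma}\label{lem:test}
The simulator accepts iff some word of $\Mem(P)$ passes the test.
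\end{lemma}
\begin{proof}
A read or $\Rmw$ on $x$ is emitted only when no write on $x$ is pending, and
writes are updated in order. Hence:
\begin{quote}
$(*)$ In a local run, the emitted letters on any one variable appear in the order
in which their instructions were executed.
\end{quote}

Suppose a local run has a trace that passes the test. Fix its stamps, and give
stamp $N+1$ to the writes that are never updated. The simulator follows the run,
guesses these stamps, and keeps $\lambda$ equal to the summary of the buffer. The
update of a write in the summary is a drop, and other updates need no step. Just
before a letter is emitted, the simulator ticks up to its stamp. At the end it
ticks up to $N+1$. All conditions on stamps hold, because stamps do not decrease
along the trace and the buffer is FIFO. By $(*)$, each $D_x$ is fed the stamped
projection of the trace. So the simulator accepts.

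Conversely, take an accepting computation. We build a local run with a stamped
buffer $\beta$ and the following invariant: $\lambda$ is the summary of $\beta$,
and the stamps in $\beta$ are nondecreasing and at least $e$.

Rules 1--4 are copied. Rule~2 keeps the invariant since the last entry of $\beta$
is in $\lambda$. For a drop, update $\beta$ up to and including the dropped
entry. All these entries have stamp $e$, and only the last is in the summary.
Before a tick, update all entries with stamp $e$. They form a prefix of $\beta$,
and none is in the summary. So the invariant is kept in both cases.

Every letter is emitted while the clock equals its stamp, so the stamps of the
trace are nondecreasing. At the end, exactly the writes with stamp at most $N$
have been emitted. By $(*)$, the word fed to $D_x$ is the stamped projection of
the trace. So the trace passes the test.\qed
\end{proof}

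\begin{lemma}\label{lem:basis}
A basis of $P$ is computable with an oracle for \RReach{\A}.
\end{lemma}
\begin{proof}
Fix a write $a$ and start with $F_a=\emptyset$. Let $K$ be the set of words with
no subword in $F_a$. It is accepted by the deterministic automaton that stores,
for each $f\in F_a$, the longest prefix of $f$ that is a subword of the input so
far. These prefixes only grow, so the only cycles are self-loops. Listing the
simple accepting paths expresses $K$ as a finite union of patterns $Z$.

Use Lemma~\ref{lem:test} to decide whether some $Za$ meets $\Mem(P)$. If none
does, $F_a$ is complete. Otherwise, go through the words $u\in K$ by increasing
length until $ua\in\Mem(P)$. This can be checked because a single word is a
pattern. Add $u$ to $F_a$ and repeat. The added words form a bad sequence, so the
procedure terminates.\qed
\end{proof}

Let $C$ be the process without ADT that chooses a script $g$ and executes any
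word of $\Echo(g)$, with a fence after each write. Its memory traces are the
prefixes of these words. Each such prefix lies in $\Echo(g')$ for a prefix $g'$
of $g$, and $g'$ is again a shuffle of words of $\Mem(P)$. So
Lemmas~\ref{lem:clone}, \ref{lem:script} and~\ref{lem:basis} give the following.

\begin{theorem}\label{thm:elim}
From a contributor $P$ over $\A$ one can compute, with an oracle for \RReach{\A},
a finite-state process $C$ on the same variables with the following property.
For any leaders, $\Wr(\goal,1)$ is executed in a TSO run of the leaders and
copies of $P$ iff it is executed in a TSO run of the leaders and one copy of $C$.
\end{theorem}

\subsection{Simulating Leaders by Register Machines}\label{sec:upper}
\noindent\textbf{At most one leader.}
If $k=0$, add a leader that does nothing. By Lemmas~\ref{lem:clone}
and~\ref{lem:script}, it suffices to decide, for each script $g=g_1\cdots g_N$,
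whether some $\ell\in\Mem(L_1)$ has a successful shuffle with a word of
$\Echo(g)$. We express this as a test.

The automaton $D_x$ has states $(i,d)$ with $0\le i\le N$ and starts in
$(0,\dinit)$. To \emph{apply} a letter on $x$ means to check and change $d$ as
the memory would. In state $(i,d)$ the automaton may
\begin{itemize}
\item read a letter with stamp $i$ and apply it,
\item silently apply a write on $x$ from $W_i$, or
\item if $i<N$, silently move to $i+1$, applying $g_{i+1}$ if it is on $x$.
\end{itemize}
It accepts in the states $(N,d)$. For $x=\goal$ we also require $d=1$.

Given a successful shuffle, stamp each letter of $\ell$ with the number of
letters of $g$ before it. Then $\ell$ passes the test. Conversely, let $\ell$
pass. Insert each $g_{i+1}$ between the letters with stamp at most $i$ and those
with larger stamps. Then insert the silent writes of each $D_x$ as echoes, in the
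block of their stamp and at their place among the letters on $x$. Each projection
of the resulting word is legal, so the word is legal, and it contains
$\Wr(\goal,1)$. By Lemma~\ref{lem:test}, one query to \RReach{\B_1} per script
decides the instance.

\medskip\noindent\textbf{Several leaders.}
By Theorem~\ref{thm:elim} we are left with the $k+1$ processes
$L_1,\dots,L_k,C$. We use the \emph{load-buffer semantics} of \cite{dual}. There
each process has a FIFO buffer of messages $(x,d)$, each either \emph{own} or
\emph{plain}, and the rules are as follows.
\begin{itemize}
\item A write changes the memory at once and appends an own message.
\item At any time, the oldest message may be deleted, or the current value of a
variable may be appended as a plain message.
\item $\Rd(x,d)$ is enabled if the newest own message on $x$ has value $d$, or if
there is no own message on $x$ and the oldest message is $(x,d)$.
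\item $\Mf$ and $\Rmw$ need an empty buffer, and $\Rmw$ acts on the memory.
\end{itemize}
By \cite{dual}, a finite-state program reaches the same tuples of states under
these rules as under TSO. This extends to ADTs. Indeed, a run follows one finite
path in each process, and the ADTs constrain each path separately. So we may
apply the result to these paths, with ADT operations replaced by $\Skip$.

Call a message \emph{essential} if it is the newest own message on its variable
in its buffer. Letting the other messages be lost makes no new state reachable.
A lost plain message is either the oldest, and can be deleted, or it has never
been read and need not have been appended. A lost own message can be kept until
it is the oldest and then deleted. Until then a newer own message hides it.

A register machine over $\B_1\times\dots\times\B_k\times\LC$ keeps the buffers in
its channel as a word $b_1\#\cdots\#b_{k+1}\$$, with essential messages flagged.
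Its finite control holds the process states, the memory and the number of
essential messages. To simulate a step, it receives letters up to $\$$, sends
them back with the step applied, and then sends $\$$. The checks and changes of
one step need only finite memory. ADT operations are performed on the respective
factor $\B_i$. The machine blocks unless it has received all $k$ separators and
the recorded number of essential messages. If $\$$ is lost, the round never ends.
So completed rounds lose only inessential messages, and rounds without losses are
always possible. The machine accepts after a round that executes $\Wr(\goal,1)$.
One query to \RReach{\B} therefore decides the instance.

\subsection{Simulating Register Machines by TSO}\label{sec:lower}
Moving the registers into the state turns a register machine into a process that
never uses the memory. This reduces \RReach{\A}, and for $k\le1$ also
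\RReach{\B}, to our problem.

For $k\ge2$ we arrange the leaders in a ring. Take variables $c_1,\dots,c_k$ with
initial value $\bot$, and let $c_0=c_k$. Leader $i$ \emph{sends} a letter
$a\ne\bot$ by $\Wr(c_i,a)\,\Wr(c_i,\bot)$. It \emph{receives} $a$ by
$\Rd(c_{i-1},a)\,\Rd(c_{i-1},\bot)$. As $k\ge2$, the variable $c_{i-1}$ is written
by one other leader only. So successive receives read from distinct sends of that
leader, in order.

Leader 1 runs the given machine over $\B$. It performs the operations of $\B_1$
itself, and those of $\LC$ by sending and receiving. For an operation $o$ of
$\B_i$ with $i\ge2$, it sends a new letter $\hat o$, called a \emph{request}. It
then receives and resends ordinary letters until it receives $\hat o$. Every
other leader forwards what it receives, and leader $i$ performs $o$ before
forwarding $\hat o$.

Every run of the machine can be simulated. Leader 1 keeps the channel content in
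its store buffer. To lose a letter, update its two writes unobserved. To deliver
it, let the next leader read after each of the two updates, and continue in this
way around the ring.

Conversely, suppose leader 1 reaches the final state. Its receives are matched,
injectively and in order, to its earlier sends, and each matched letter has
passed through all leaders. So leader 1 sees a lossy channel. Each request came
back before the next was sent. Hence leader $i$ performed exactly the requested
operations of $\B_i$, in order. Each request replaced the channel content by a
subword, which enables nothing new. So the machine accepts.

Together with Section~\ref{sec:upper}, this proves the main theorem.

\begin{theorem}\label{thm:main}
Let $k\ge0$, let $\A,\B_1,\dots,\B_k$ be any ADTs, and let $\B$ be given by
\eqref{eq:B}. Then \PReach{\A;\B_1,\dots,\B_k} is Turing equivalent to the
disjoint union of \RReach{\A} and \RReach{\B}. In particular, it is decidable iff
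both of these problems are.
\end{theorem}

\subsection{The Cost of the Reduction}
Can the reduction be made polynomial? For $k=0$, the machine of \cite{source}
simulates several processes in turn on one copy of $\A$. Each of them has to start
from the initial value. For counters and stacks this can be programmed, but an
arbitrary ADT offers no way back. The exact counterpart of \PReach{\A} is the
following problem.
\begin{framed}
\noindent\Joint{\A}\textbf{:}

\noindent\textbf{Given:} Register machines $R_1,\dots,R_m$ over $\A$, each with
$n$ designated registers.

\noindent\textbf{Decide:} Is there $w\in\{0,1\}^n$ such that each $R_j$ accepts
when started with $w$ in its designated registers?
\end{framed}

The next two theorems are proved in Appendices~\ref{app:joint}
and~\ref{app:limits}.

\begin{theorem}\label{thm:joint}
For every ADT $\A$, the problems \PReach{\A} and \Joint{\A} are equivalent under
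polynomial-time many-one reductions. If $\A$ has a reset, both are equivalent in
this sense to \RReach{\A}.
\end{theorem}

\begin{theorem}\label{thm:limits}
\begin{enumerate}
\item[(a)] There is an ADT $\A$ such that \RReach{\A} is decidable and
\PReach{\A} is not polynomial-time Turing reducible to it.
\item[(b)] For every decidable set $S$ there are ADTs $\A$ and $\B$ such that
\RReach{\A} and \RReach{\B} are in \textsc{PSpace}, and $S$ reduces in polynomial
time to \PReach{\A;\B}.
\end{enumerate}
\end{theorem}

\section{Instantiations of ADTs}
We begin with the gaps of \cite{source}. In each case the lower bound given there
is one exponential below the true complexity.

\begin{theorem}\label{thm:ho}
Let $n\ge2$.
\begin{itemize}
\item \PReach{n\text{-}\St} is $n$-\textsc{ExpTime}-complete.
\item \PReach{n\text{-}\wCt} is $(n-1)$-\textsc{ExpTime}-complete.
\item \PReach{n\text{-}\Ct} is $(n-1)$-\textsc{ExpSpace}-complete.
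\end{itemize}
\end{theorem}
\begin{proof}
Without registers, reachability for these ADTs is in $(n-1)$-\textsc{ExpTime},
$(n-2)$-\textsc{ExpTime} and $(n-2)$-\textsc{ExpSpace},
respectively~\cite{engelfriet,hk}. Here $0$-fold exponential means polynomial.
To solve \Joint{\A}, try every $w$ and move the registers into the states. This
costs one exponential, and Theorem~\ref{thm:joint} gives the upper bounds.

For the lower bounds, consider Turing machines with work space $s\ge\log$ and one
auxiliary ADT. Engelfriet~\cite{engelfriet} proves two equalities of language
classes:
\begin{itemize}
\item nondeterministic space $s$ with $\mathsf P(\A)$ equals alternating space
$s$ with $\A$;
\item alternating space $s$ with $\mathsf P(\A)$ equals alternating space
$2^{O(s)}$ with $\A$.
\end{itemize}
So for $r\ge1$, nondeterministic polynomial space with $\mathsf P^r(\A)$ equals
alternating $(r-1)$-fold exponential space with $\A$. By the translation at the
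start of Section~\ref{sec:rm}, every language in this class reduces in polynomial
time to \RReach{\mathsf P^r(\A)}. By Theorem~\ref{thm:joint} it then reduces to
\PReach{\mathsf P^r(\A)}.

The class contains $r$-\textsc{ExpTime}, even if $\A$ is not used~\cite{cks}.
Taking $r=n$, $\A=\NoAdt$ and $r=n-1$, $\A=\wCt$ gives the first two claims. By
\cite{hk}, alternating $j$-fold exponential space with $\Ct$ contains
$(j+1)$-\textsc{ExpSpace} for all $j\ge0$. Taking $r=n-1$, $\A=\Ct$ gives the
third.\qed
\end{proof}

\begin{theorem}\label{thm:dec}
Let \RReach{\A} be decidable. Then \PReach{\A;\B_1,\dots,\B_k} is
\begin{enumerate}
\item[(a)] decidable if $k=1$ and \RReach{\B_1} is decidable;
\item[(b)] decidable for every $k$ if each $\B_i$ is well structured in the sense
of \cite{source}, for instance a weak counter, a Petri net or a lossy channel;
\item[(c)] undecidable if $k\ge2$ and some $\B_i$ is $\Ct$ or $\St$.
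\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main}. Part (a) is immediate. In (b), a register machine
over $\B$ is a well structured transition system under the product ordering, so
its state reachability is decidable~\cite{wsts}. In (c), count sends minus
receives, and test for zero at the end. The test certifies that nothing was lost.
So the machine can simulate a perfect queue machine that accepts with an empty
queue, and hence a Turing machine.\qed
\end{proof}

Say that $\A$ has \emph{short witnesses} if \RReach{\A} is primitive recursive,
and the length of a shortest accepting run is bounded by a primitive recursive
function of the size of the machine. This holds for $\NoAdt$, counters and stacks
by pumping, and for Petri nets by Rackoff's bound~\cite{rackoff}. Let
$\mathbf F_{\omega^\omega}$ be the class of hyper-Ackermannian
problems~\cite{schmitz}.

\begin{theorem}\label{thm:hack}
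If $\A$ has short witnesses, then parameterized reachability with contributors
over $\A$ and $k\ge2$ finite-state leaders is
$\mathbf F_{\omega^\omega}$-complete.
\end{theorem}
\begin{proof}
\RReach{\LC} is $\mathbf F_{\omega^\omega}$-hard~\cite{cs}, so hardness follows
from Section~\ref{sec:lower}.

For membership, let $n$ be the input size. Compute a basis by
Lemma~\ref{lem:basis}. Each added word is a shortest one, and a trace is no longer
than the computation of the simulator that produces it. So the length of each
added word is primitive recursively bounded in $n$ and the total length of the
earlier ones.

Next build the machine of Section~\ref{sec:upper}. Its size is elementary in $n$
and the size of the basis, but its channel alphabet is only polynomial in $n$.
Run the backward search of \cite{wsts} on it. This search lists pairs $(q,w)$ of
a finite control configuration and a channel word, starting from final $q$ and
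empty $w$. It adds a minimal predecessor of a listed pair whenever no listed pair
has the same $q$ and a subword of its $w$. Each new word is at most one letter
longer than an earlier one.

Encode $(q,w)$ as a binary code of $q$, of fixed length and over two fresh
letters, followed by $w$. Prefix each word of $F_a$ with a fresh letter for $a$.
Then the words of both stages, in the order found, form a single bad sequence
$w_0,w_1,\dots$ over an alphabet of size $p$ polynomial in $n$. Moreover,
$|w_i|<f^i(f(n))$ for a fixed, strictly increasing, primitive recursive $f$. By
\cite{ss}, the sequence has at most $h_{\omega^{\omega^{p-1}}}((p-1)f(n))$
members, where $h(x)=x\cdot f(x)$ and $(h_\alpha)$ is the length hierarchy. The
running time is primitive recursive in $n$ and this number. Such time bounds lie
in $\mathbf F_{\omega^\omega}$~\cite{schmitz}.\qed
\end{proof}

Under \emph{partial store ordering} (PSO), a process has one FIFO buffer per
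variable. We keep the same instructions, and $\Mf$ and $\Rmw$ require all buffers
of the process to be empty. Appendix~\ref{app:pso} proves the following.

\begin{theorem}\label{thm:pso}
Theorems~\ref{thm:elim}--\ref{thm:hack} also hold under PSO.
\end{theorem}

\section{Conclusions and Future Work}
For every number of leaders and all data types, we have determined parameterized
reachability under TSO and PSO up to Turing equivalence. Contributors with
decidable reachability never cause undecidability. Buffers do not affect
decidability with at most one leader, and amount to one lossy channel with two or
more.

By Theorem~\ref{thm:limits}(b), the complexity with one leader is not determined
by the complexities of the two register machine problems. Bounds for that case
need further information about the ADTs, and we have not given any. Our
simulation also depends on a single shared memory, so it does not apply to models
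such as release-acquire.

\appendix
\section{Proof of Theorem~\ref{thm:joint}}\label{app:joint}
\noindent\textbf{From TSO to register machines.}
We use the first update sequences of \cite{pivot,source}. Let
$\omega=a_1\cdots a_m$ be a sequence of distinct writes with
$a_m=\Wr(\goal,1)$. For $0\le i<m$, let $\Gamma_i$ consist of
\begin{itemize}
\item the writes $a_1,\dots,a_i$,
\item the reads $\Rd(x,d)$ such that $\Wr(x,d)$ is one of these writes, and
\item the reads $\Rd(x,\dinit)$ such that none of these writes is on $x$.
\end{itemize}
We claim that the instance is positive iff some $\omega$ satisfies
\begin{equation}\label{eq:pivot}
\Mem(P)\cap\Gamma_0^*\Gamma_1^*\cdots\Gamma_{j-1}^*\,a_j\ne\emptyset
\qquad\text{for all }1\le j\le m.
\end{equation}

Given a successful shuffle, let $\omega$ list its writes by first occurrence, up
to $\Wr(\goal,1)$. By legality, the letters before the first $a_1$ lie in
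$\Gamma_0$. Those from the first $a_i$ until just before the first $a_{i+1}$ lie
in $\Gamma_i$. So the process that first emits $a_j$ witnesses \eqref{eq:pivot}.

Conversely, take witnesses $u_{j,0}\cdots u_{j,j-1}a_j$ with
$u_{j,i}\in\Gamma_i^*$. Let $v_i=u_{i+1,i}\cdots u_{m,i}$. Then
$g=v_0a_1v_1a_2\cdots v_{m-1}a_m$ is a shuffle of the witnesses. Before each read
$\Rd(x,d)$ in $v_i$ with $\Wr(x,d)\in\{a_1,\dots,a_i\}$, insert that write as an
echo. Every other read returns $\dinit$ from a variable that has not yet been
written. We obtain a successful word of $\Echo(g)$, and Lemma~\ref{lem:clone}
proves the claim.

Now let $w$ encode $\omega$, and take one machine $R_j$ for each $j$ up to the
number of possible writes. It rejects invalid codes, accepts if $j>|\omega|$, and
otherwise checks the $j$-th condition of \eqref{eq:pivot} with the simulator of
Lemma~\ref{lem:test}. This needs polynomial space.

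\medskip\noindent\textbf{From register machines to TSO.}
As in \cite{source}, we keep registers in store buffers and let a verifier
certify that they stayed there. The new ingredient is agreement on $w$. The
variables are one $x_r$ for each register $r$, flags $s,c,f_1,\dots,f_m$, and
$y_{i,0},y_{i,1}$ for $1\le i\le n$. Their initial value $\bot$ is never written.
Each process chooses one of these roles.
\begin{itemize}
\item A \emph{setter} writes $1$ to $s$ or to some $y_{i,b}$.
\item A \emph{$j$-worker} guesses each bit $w_i$ and executes
$\Rd(y_{i,w_i},1)\,\Rd(y_{i,1-w_i},\bot)$. It writes $w_i$ to the variable of the
$i$-th designated register, and $0$ to those of the other registers. It runs
$R_j$ on the variables $x_r$. On acceptance it executes
$\Rd(s,\bot)\,\Rd(c,1)\,\Wr(f_j,1)$.
\item A \emph{verifier} executes $\Rd(s,1)$, then $\Rd(x_r,\bot)$ for all $r$,
and then $\Wr(c,1)$.
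\item A \emph{collector} reads $1$ from every $f_j$ and enters $\qfin$.
\end{itemize}

Given a solution $w$, set all $y_{i,w_i}$ in the memory. Run one $j$-worker for
each $j$, without updates, until it has read $s$. Then set $s$, run a verifier,
let the workers finish, and run a collector, flushing the buffers after each of
these stages.

Conversely, suppose $\qfin$ is reached. For each $j$, some $j$-worker wrote
$f_j$. It read $s=\bot$ after running $R_j$, and it read $c=1$. So some verifier
found all $x_r$ equal to $\bot$ after $s$ was set. Hence no write on any $x_r$
reached the memory while the worker ran $R_j$. The worker therefore read only its
own newest writes, and $R_j$ accepts the word that it guessed. Finally, a worker
can guess $w_i=b$ only if $y_{i,b}$ is set in the memory while $y_{i,1-b}$ is not.
This holds for at most one $b$ in a run, so all workers guessed the same word.

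\medskip\noindent\textbf{Resets.}
\RReach{\A} is the case $m=1$, $n=0$ of \Joint{\A}. If $\A$ has a reset, one
machine can guess and store $w$, and run $R_1,\dots,R_m$ in turn with resets in
between.\qed

\section{Proof of Theorem~\ref{thm:limits}}\label{app:limits}
\noindent\textbf{Part (a).}
We diagonalize in the manner of Baker, Gill and Solovay~\cite{bgs}. Given
$X,Y\subseteq\{0,1\}^*$, let the values of $\A$ be the binary words, initially the
empty word, and a dead value at which nothing is enabled. The operations $0$ and
$1$ append a bit. The operation $\mathtt{inX}$ leads from the words of $X$ to the
dead value, and $\mathtt{inY}$ does the same for $Y$.

Consider the instance of \Joint{\A} in which two machines spell
$w\in\{0,1\}^n$ and then execute $\mathtt{inX}$ and $\mathtt{inY}$, respectively.
Theorem~\ref{thm:joint} turns it into an instance $I_n$ of \PReach{\A}. This
instance has size polynomial in $n$ and does not depend on $X$ or $Y$. It is
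positive iff $X\cap Y$ contains a word of length $n$.

From the finite control of a register machine $R$ we can compute regular languages
$K_X$ and $K_Y$ with the following property. The machine accepts iff it accepts
without using $\mathtt{inX}$ or $\mathtt{inY}$, or $K_X$ meets $X$, or $K_Y$ meets
$Y$.

We build $X$ and $Y$ in stages. At any time finitely many words are
\emph{settled}, meaning that their membership in both sets is fixed. To
\emph{answer} $R$, do the following. If $K_X$ contains an unsettled word, settle
one such word into $X\setminus Y$. Otherwise, if $K_Y$ contains an unsettled word,
settle one into $Y\setminus X$. In all cases at most one word is settled, and
afterwards the settled words determine whether $R$ accepts.

In stage $i$, first answer the $i$-th register machine. Let $T$ be the $i$-th
oracle machine with a polynomial clock. Choose $n$ larger than the length of every
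settled word, and such that the clock allows fewer than $2^n$ queries on $I_n$.
Run $T$ on $I_n$ and answer its queries. Some word of length $n$ is still
unsettled. If $T$ rejects, settle it into $X\cap Y$. Then settle all remaining
words of length at most $n$ outside both sets.

Now $I_n$ is positive iff $T$ rejects it, so $T$ is not a reduction. The
construction is effective and answers every register machine, so \RReach{\A} is
decidable.

\medskip\noindent\textbf{Part (b).}
Let a Turing machine decide $S\subseteq\{0,1\}^*$, taking $t(w)\ge|w|$ steps on
$w$. Put $\alpha(w)=2^{t(w)}$. Put $\gamma(w)=\alpha(w)$ if $w\in S$, and
$\gamma(w)=\alpha(w)-1$ otherwise.

Both ADTs have values $(w,c)$, starting from the empty word and $c=0$. The
operations $0$ and $1$ append a bit to $w$ and require $c=0$. The operation
$\mathtt{inc}$ increments $c$. In $\B$ it requires $c<\gamma(w)$. In $\A$ it is
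always enabled, and $\A$ also has a test $\mathtt{done}$ that requires
$c\ge\alpha(w)$.

Given $w$, take one variable $x$, initially $0$. The leader spells $w$ and then
repeats $\mathtt{inc}\,\Wr(x,1)\,\Wr(x,0)$. A contributor spells $w$, repeats
$\Rd(x,1)\,\Rd(x,0)\,\mathtt{inc}$, and enters $\qfin$ by $\mathtt{done}$. The
largest count that a contributor can reach is $\gamma(w)$. So the instance is
positive iff $w\in S$.

It remains to bound the two register machine problems. Let a machine have at most
$2^s$ combinations of state and register contents, with $s$ polynomial in its
size. Call $w$ \emph{long} if $t(w)>s+1$. All words of length above $s+1$ are
long. In polynomial time we can decide whether a word is long and, if not, compute
$\alpha(w)$ and $\gamma(w)$. Simulate the machine nondeterministically, storing
$w$ only up to length $s+1$ and capping $c$ at $2^{s+1}$. This is exact unless $w$
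is long. For long $w$ we proceed as follows.

In $\B$, ignore the bound on $c$. If two increments end in the same state and
register contents, the part of the run between them can be removed. So an
accepting run needs at most $2^s\le\gamma(w)$ increments.

In $\A$, enable $\mathtt{done}$ iff $c>2^s$. This condition is necessary since
$\alpha(w)>2^s$. It is sufficient since two increments before the first
$\mathtt{done}$ then end in the same state and register contents, and the part
between them can be repeated until $c\ge\alpha(w)$.

Both simulations use polynomial space, so both problems are in \textsc{PSpace} by
Savitch's theorem.\qed

\section{Proof of Theorem~\ref{thm:pso}}\label{app:pso}
Define local runs and memory traces with one buffer per variable.
Lemmas~\ref{lem:clone} and~\ref{lem:script} use only prefix closure and the
absence of $\Rmw$ in $P$. The process $C$ has the same traces as before. The
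buffers matter in three places.

\medskip\noindent\textbf{The simulator.}
In rule~2, require only that $t$ is at least $e$ and at least the stamp of the
entry on $x$, if there is one. In rule~5, allow any entry with stamp $e$ to be
dropped. Property $(*)$ still holds, and the proof of Lemma~\ref{lem:test} applies
with its invariant stated for each buffer separately.

\medskip\noindent\textbf{Several leaders.}
Keep the store buffers themselves in the channel, separated by $\#$, and call the
newest entry of each buffer essential. Losing other entries makes no new state
reachable. Indeed, a real run can keep a lost write and update it immediately
before the next surviving write of the same buffer, so that no read observes it.
The machine of Section~\ref{sec:upper} then works as before, checking in each
round that all separators and essential entries are present. Its channel alphabet
remains polynomial.

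\medskip\noindent\textbf{Lower bounds.}
Every TSO run is a PSO run, so positive instances remain positive. The converse
arguments in Section~\ref{sec:lower} and Appendices~\ref{app:joint}
and~\ref{app:limits} never use the order in which one process updates two
different variables. They therefore hold under PSO as well.\qed
\end{document}
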